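\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{The turnpike property for all targets ---\\ A rigidity theorem in nonlinear optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the controllable control-affine systems in which the turnpike property needs no smallness condition on the target. It holds for all quadratic tracking costs if and only if the time average of every periodic trajectory is a steady state that can be held with no greater control effort. The turnpike is then global and exponential. If the control also has a target, the systems in question are exactly those of the form $\frac{d}{dt}\Phi(x)=Ax+Bu$. The main result is that underactuated systems admit no intermediate behavior. When the steady states form a connected set and there are at least two more states than inputs, a system without the averaging property loses the turnpike for an open set of convex costs and for all boundary data. Under a rank condition these costs can be taken quadratic.
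\end{abstract}

\section{Introduction}
Turnpike theorems come from the theory of economic growth \cite{DSS}, where they express that efficient long programs look alike in their middle part. In optimal control, they state that optimal trajectories and controls stay near the best steady state outside two boundary layers. For linear systems with quadratic cost, this follows from the hyperbolicity of a Hamiltonian matrix and holds for every target \cite{WK,PZ13}.

For nonlinear systems the basic results are local \cite{TZ15,PZ16}. Sakamoto and Zuazua \cite{SZ} obtain the turnpike from the stable and unstable manifolds of the Hamiltonian system. They single out the removal of smallness conditions as a main challenge, and give a class of systems in which the target may be large if the initial state is near the steady optimum. Arbitrary initial states have been treated for small targets \cite{P21,TZZ} and for targets that are themselves steady pairs \cite{EGPZ}. For large targets, \cite{P21} proves the convergence of averaged optimal values for a fully actuated heat equation. General global theorems assume strict dissipativity \cite{DGSW,FKJB,T23}, which has to be checked anew for each cost. On the negative side, the steady problem may have several solutions \cite{P23,CH}, and periodic controls may outperform steady ones \cite{BFG,BG,Col}. We refer to \cite{TZ25} for a survey. To our knowledge, it has remained unknown \emph{which} nonlinear systems have the turnpike property for all targets and weights, as linear systems do.

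This paper answers that question for controllable control-affine systems with $n$ states and $m$ inputs. We first show that the turnpike holds for all quadratic tracking costs exactly when the system has an \emph{averaging property}, which does not involve the state cost (Theorem~\ref{thm:all}). In that case the stable and unstable manifolds considered in \cite{SZ} cover the whole state space for every target.

The necessity in this theorem rests on ties between steady minimizers, which occur only for exceptional targets. One could therefore still hope for a turnpike theorem for \emph{generic} costs. Our main result, Theorem~\ref{thm:main}, excludes this when $n\geqslant m+2$ and the steady states form a connected set. Either the exponential turnpike holds for all strongly convex costs, or there is an open set of costs for which every long optimal trajectory spends a fixed fraction of its time away from all steady pairs. For $n\geqslant m+3$ the second case is the typical one, and it occurs with quadratic costs and arbitrarily small targets (Theorem~\ref{thm:generic}). When the control has a target too, the first case is described by an explicit normal form (Theorem~\ref{thm:normal}). For example, the van der Pol oscillator has the global turnpike for all targets, whereas a robot arm with two or more revolute joints under gravity loses it for an open set of quadratic costs.

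Several of our tools are known. The second variation along harmonic oscillations is the $\pi$-test of \cite{BFG,BG}. Deducing convexity from uniqueness of minimizers is the Chebyshev set argument, used for tracking problems in \cite{P23,CH}. The use of Jensen's inequality is classical for linear systems (see, e.g., \cite{AAR}), and Proposition~\ref{prop:suff} is a variant of the dissipativity theorems cited above. The new step is geometric. A small oscillation traces an ellipse in a plane, and in an underactuated system most of these planes meet the set of steady states only at the center of the ellipse, at least locally. Penalizing the distance to such a plane removes all competing steady states and leaves the second variation along the oscillation unchanged. If this never produces a counterexample, then letting the frequency tend to zero shows that the set of steady states is flat.

Section~\ref{sec:periodic} relates the turnpike to periodic trajectories. Section~\ref{sec:main} contains the theorems. Section~\ref{sec:ex} gives examples, including two which show that the dimension and rank conditions cannot be dropped. Section~\ref{sec:disc} discusses what remains open. Auxiliary results are proved in the appendices.

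\section{Turnpike and periodic trajectories}\label{sec:periodic}
We study the system
\begin{equation}\label{eq:sys}
\dot x=F(x,u):=f(x)+g(x)u,\qquad x\in\R^n,\ u\in\R^m,
\end{equation}
where $f$, $g$ are of class $C^\infty$, $f(0)=0$, and $g(x)$ has rank $m$ for all $x$. A \emph{pair} $(x,u)$ is an $L^2$ control on a compact interval together with a solution on that interval. It is \emph{periodic} if $x$ has the same value at both ends, and $\av{\cdot}$ then denotes the average over the interval.

A \emph{strongly convex cost} is a $C^\infty$ function $\ell:\R^n\to\R$ with $D^2\ell\geqslant\alpha I$ for some $\alpha>0$. Two finite-dimensional families will be used:
\[
\mathcal L_2:\ \ \ell(x)=\tfrac12|Cx-z|^2,\qquad
\mathcal L_4:\ \ \ell(x)=\tfrac12|Cx-z|^2+\gamma|x-a|^4 .
\]
Here $C\in\R^{n\times n}$ is invertible, $z\in\R^n$ is the target, $\gamma\geqslant0$ and $a\in\R^n$. Both families carry the topology of their parameters, and additive constants in $\ell$ are ignored. With $L(x,u)=\ell(x)+\frac12|u|^2$, we consider
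\begin{align*}
(\mathrm{OCP}_1)_T:&\quad\text{minimize }\textstyle\int_0^TL(x,u)\,dt\text{ over all pairs with }x(0)=x_0,\\
(\mathrm{OCP}_2)_T:&\quad\text{minimize }\textstyle\int_0^TL(x,u)\,dt\text{ over all pairs with }x(0)=x_0,\ x(T)=x_f,\\
(\mathrm{SOP}):&\quad\text{minimize }L\text{ over the set }Z:=F^{-1}(0)\text{ of steady pairs}.
\end{align*}
The minimum of (SOP) is attained and is denoted by $\bar L$.

Let $\E=\{a\,|\,f(a)\in\ran g(a)\}$ be the set of steady states. Each $a\in\E$ is held by the unique control $u_a=-(g^\top g)^{-1}g^\top f(a)$. We put $A_a=D_xF(a,u_a)$, $B_a=g(a)$, and define the \emph{steady effort}
\[
e(a)=\tfrac12|u_a|^2\quad(a\in\E),\qquad e(a)=+\infty\quad(a\notin\E).
\]
This function is lower semicontinuous, and $\bar L=\min(\ell+e)$. The following assumptions are in force unless stated otherwise.

\begin{assumption}\label{as:lin}
$(A_a,B_a)$ is controllable for every $a\in\E$.
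\end{assumption}
\begin{assumption}\label{as:glob}
Any state can be steered to any other in finite time by a bounded control.
\end{assumption}
\begin{assumption}\label{as:growth}
$x^\top f(x)\leqslant c(1+|x|^4)$ and $|g(x)^\top x|\leqslant c(1+|x|^3)$ for some $c>0$.
\end{assumption}

By Assumption~\ref{as:lin}, $DF$ is surjective along $Z$. Hence $Z$ and its projection $\E$ are closed $m$-dimensional submanifolds without boundary, and
\[
T_a\E=\{\xi\in\R^n\,|\,A_a\xi\in\ran B_a\}.
\]
Both optimal control problems have solutions for large $T$ (Lemmas~\ref{lem:steer} and \ref{lem:bound}).

\begin{definition}[cf.\ \cite{CHL,SZ}]
A cost $\ell$ has the \emph{turnpike property} if there is $(\bar x,\bar u)\in Z$ with the following property. For all $x_0,x_f$ and $\varepsilon>0$, the measure of
\[
\{t\in[0,T]\,|\,|x_T(t)-\bar x|+|u_T(t)-\bar u|>\varepsilon\}
\]
is bounded over all $T$ and all optimal pairs $(x_T,u_T)$ of $(\mathrm{OCP}_1)_T$ and $(\mathrm{OCP}_2)_T$. The turnpike is \emph{exponential} if for all $x_0,x_f$ there are $T_0,K,\mu>0$ such that these pairs satisfy
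\begin{equation}\label{eq:tp}
|x_T(t)-\bar x|+|u_T(t)-\bar u|\leqslant K\big[\mathrm e^{-\mu t}+\mathrm e^{-\mu(T-t)}\big]\quad\text{for }T\geqslant T_0,\ t\in[0,T].
\end{equation}
\end{definition}

\begin{definition}
A cost is \emph{improvable} if some periodic pair satisfies $\av L<\bar L$.
\end{definition}

An improvable cost has no steady turnpike, even in an averaged sense.

\begin{proposition}\label{prop:nec}
Let $\ell$ be strongly convex.
\begin{enumerate}[(i)]
\item If $\ell$ is improvable, there are $\varepsilon,\sigma>0$ such that, for all $x_0,x_f$ and all sufficiently large $T$, every optimal pair of either problem is at distance at least $\varepsilon$ from $Z$ during a time at least $\sigma T$.
\item The improvable costs form open subsets of $\mathcal L_2$ and $\mathcal L_4$.
\item If $\ell$ has the turnpike property, it is not improvable and (SOP) has a unique solution.
\end{enumerate}
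\end{proposition}
\begin{proof}
(i) Take a periodic pair with $\lambda:=\av L<\bar L$. Steer $x_0$ to its starting point, repeat it as many times as the horizon allows, and go to $x_f$ by way of the origin, resting there for less than one period. This shows that the optimal values are at most $\lambda T+O(1)$. Fix $\lambda'\in(\lambda,\bar L)$. If an optimal pair spends the time $T'$ in $\{L\leqslant\lambda'\}$, then
\[
\lambda'(T-T')+T'\min\ell\leqslant\lambda T+O(1).
\]
Thus $(\lambda'-\min\ell)T'\geqslant(\lambda'-\lambda)T-O(1)$. The set $\{L\leqslant\lambda'\}$ is compact and disjoint from the closed set $Z$, which proves (i).

(ii) For a fixed periodic pair, $\av L$ is continuous in the parameters. So is $\bar L$, because $L$ is coercive locally uniformly in the parameters.

(iii) The first claim follows from (i). Let $(a,u_a)$ solve (SOP) and take $x_0=x_f=a$. All admissible pairs of $(\mathrm{OCP}_2)_T$ are then periodic, so the constant pair is optimal. Hence $a=\bar x$.
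\end{proof}

In the opposite direction we have the following statement, proved in Appendix~\ref{app:exp}.

\begin{proposition}\label{prop:suff}
Let $\ell$ be strongly convex and let $(\bar x,\bar u)$ solve (SOP). Suppose that, for some $\alpha>0$, every periodic pair satisfies
\begin{equation}\label{eq:loop}
\av L\geqslant\bar L+\tfrac\alpha2\av{|x-\bar x|^2}.
\end{equation}
Then $\ell$ has the exponential turnpike property. For large $T$ the optimal pairs are normal extremals, and the bound in \eqref{eq:tp} also holds for $|p_T(t)-\bar p|$, where $p_T$ is the costate and $\bar p$ is the multiplier of (SOP).
\end{proposition}

We next describe small periodic pairs. Fix $a\in\E$ and write $A=A_a$, $B=B_a$. A \emph{harmonic} at $a$ consists of a frequency $\omega\geqslant0$ and a vector $w=(\xi,v)\in\C^n\times\C^m$ with
\[
i\omega\xi=A\xi+Bv .
\]
Since $B$ is injective, $v$ is a continuous function of $(\omega,\xi)$. Let $k_1,\dots,k_m\geqslant1$ be the controllability indices of $(A,B)$, so that $\sum k_j=n$. In Brunovsk\'y coordinates \cite{Bru}, the harmonics are parametrized by $(\omega,\zeta)\in[0,\infty)\times\C^m$, with $\xi$ made of the $m$ blocks
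\begin{equation}\label{eq:brun}
\zeta_j\,\big(1,\,i\omega,\,\dots,\,(i\omega)^{k_j-1}\big),\qquad j=1,\dots,m.
\end{equation}
In the same coordinates, $T_a\E$ consists of the real vectors whose blocks vanish except for their first entries.

For a real symmetric bilinear map $M$ we write $M[w]=M(\re w,\re w)+M(\im w,\im w)$. A \emph{costate at $a$} is any $p\in\R^n$ with $B^\top p=-u_a$. For such $p$ we set
\[
\Pi(p,w)=|v|^2+p^\top D^2F(a,u_a)[w].
\]

\begin{lemma}[$\pi$-test \cite{BFG,BG}]\label{lem:pi}
Let $p$ be a costate at $a$, let $\nabla\ell(a)=-A^\top p$, and let $w$ be a harmonic with $\omega>0$. For small $\delta$ there are periodic pairs equal to $(a,u_a)+\delta\re(w\mathrm e^{i\omega t})+O(\delta^2)$, uniformly in $t$, and they satisfy
\[
\av L=L(a,u_a)+\tfrac{\delta^2}{4}\big(D^2\ell(a)[\xi]+\Pi(p,w)\big)+O(\delta^3).
\]
\end{lemma}
\begin{proof}
Let $\theta=2\pi/\omega$. The map $(x(0),u)\mapsto x(\theta)-x(0)$ is smooth on $\R^n\times L^\infty(0,\theta;\R^m)$ near $(a,u_a)$, and it is a submersion there by controllability. The vector $(\re\xi,\re(v\mathrm e^{i\omega t}))$ lies in the kernel of its derivative. It is therefore tangent to a smooth curve of periodic pairs. Along these pairs $\av F=0$, so $\av L=\av{L+p^\top F}$. The function $L+p^\top F$ has a critical point at $(a,u_a)$, and Taylor's formula gives the expansion.
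\end{proof}

\section{Rigidity of the turnpike in nonlinear optimal control}\label{sec:main}

\subsection{Systems with the turnpike for all targets}\label{sec:all}

\begin{definition}
System \eqref{eq:sys} has the \emph{averaging property} if every periodic pair satisfies
\begin{equation}\label{eq:avg}
e(\av x)\leqslant\tfrac12\av{|u|^2},
\end{equation}
that is, $\av x\in\E$ and $|u_{\av x}|^2\leqslant\av{|u|^2}$.
\end{definition}

\begin{lemma}\label{lem:dual}
If $e$ is convex and no cost $\frac12|\beta x-z|^2$ with $\beta>0$, $z\in\R^n$ is improvable, then the averaging property holds.
\end{lemma}
\begin{proof}
Let $h=e+\frac{\beta^2}2|\cdot|^2$ and let $h^*$ be its convex conjugate. With $b=\beta z$, the hypothesis says that every periodic pair satisfies
\[
\tfrac12\av{|u|^2+\beta^2|x|^2}\geqslant b^\top\av x-h^*(b)\quad\text{for all }b\in\R^n .
\]
Since $h$ is convex and lower semicontinuous, the supremum of the right side is $h(\av x)\geqslant e(\av x)$. Let $\beta\to0$.
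\end{proof}

\begin{theorem}\label{thm:all}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every cost $\frac12|\beta x-z|^2$ with $\beta>0$, $z\in\R^n$ has the turnpike property.
\item System \eqref{eq:sys} has the averaging property.
\item Every strongly convex cost has the exponential turnpike property.
\end{enumerate}
In this case $e$ is convex, $\E$ is a linear subspace, and there is a smooth map $\Psi:\R^n\to\E^\perp$ such that, along every pair,
\begin{equation}\label{eq:cons}
\tfrac{d}{dt}\Psi(x)=\text{the orthogonal projection of $x$ onto $\E^\perp$}.
\end{equation}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By Proposition~\ref{prop:nec}(iii), none of these costs is improvable, and $e(x)+\frac{\beta^2}2|x|^2-b^\top x$ has a unique minimizer for every $b$. By Lemma~\ref{lem:convex}, $e+\frac{\beta^2}{2}|\cdot|^2$ is convex. Letting $\beta\to0$ shows that $e$ is convex, and Lemma~\ref{lem:dual} applies.

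(ii)$\Rightarrow$(iii). Let $a,b\in\E$ and $s\in(0,1)$. Consider the periodic pair that rests at $a$ for a time $sk$, rests at $b$ for a time $(1-s)k$, and moves between them by two fixed controls. As $k\to\infty$, \eqref{eq:avg} and lower semicontinuity give $e(sa+(1-s)b)\leqslant se(a)+(1-s)e(b)$. So $e$ is convex.

Let $D^2\ell\geqslant\alpha I$ and let $\bar x$ minimize $\ell+e$. Then $-\nabla\ell(\bar x)$ is a subgradient of $e$ at $\bar x$. For a periodic pair we obtain
\begin{align*}
\tfrac12\av{|u|^2}&\geqslant e(\av x)\geqslant e(\bar x)-\nabla\ell(\bar x)^\top(\av x-\bar x),\\
\av{\ell(x)}&\geqslant\ell(\bar x)+\nabla\ell(\bar x)^\top(\av x-\bar x)+\tfrac\alpha2\av{|x-\bar x|^2}.
\end{align*}
The sum of these inequalities is \eqref{eq:loop}, and Proposition~\ref{prop:suff} gives (iii). Clearly (iii) implies (i).

Finally, $\E$ is a convex $m$-manifold, so its affine hull has dimension $m$. It is open and closed in this hull and contains $0$, hence it is a linear subspace. By \eqref{eq:avg}, the projection of $x$ onto $\E^\perp$ has zero mean along periodic pairs. Lemma~\ref{lem:potential} provides $\Psi$.
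\end{proof}

\begin{remark}
Identity \eqref{eq:cons} is a set of $n-m$ exact balance laws with linear right-hand side. If $u_a=0$ on $\E$, as happens when each input drives an integrator, the averaging property is equivalent to $\E$ being a subspace together with \eqref{eq:cons}.
\end{remark}

The averaging property also yields the global form of the geometric picture of \cite{SZ}. Let
\[
H(x,p)=p^\top f(x)-\tfrac12|g(x)^\top p|^2+\ell(x).
\]

\begin{corollary}\label{cor:manifold}
Under the averaging property, for every strongly convex cost, $(\bar x,\bar p)$ is a hyperbolic equilibrium of the Hamiltonian system of $H$. Its stable and unstable manifolds both project onto the whole state space.
\end{corollary}
\begin{proof}
Let $G$ be the Hessian of $L+\bar p^\top F$ at $(\bar x,\bar u)$. Lemma~\ref{lem:pi} and \eqref{eq:loop} give $G[w]\geqslant\alpha|\xi|^2$ for harmonics at $\bar x$ with $\omega>0$. By \eqref{eq:brun} this extends to $\omega=0$. An eigenvector $(\xi,\eta)$ of the linearized Hamiltonian system with eigenvalue $i\omega$, $\omega\geqslant0$, yields a harmonic $w=(\xi,v)$ with
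\begin{equation}\label{eq:eig}
Gw=-\begin{bmatrix}A^\top+i\omega I\\ B^\top\end{bmatrix}\eta .
\end{equation}
Then $G[w]=-(A\xi+Bv-i\omega\xi)^*\eta=0$, so $w=0$. Controllability gives $\eta=0$, a contradiction.

Fix $x_0$. By Proposition~\ref{prop:suff}, $p_T(0)$ has a limit point $p_0$ as $T\to\infty$, and the orbit of $(x_0,p_0)$ tends exponentially to $(\bar x,\bar p)$. The same argument backward from $(x_f,p_T(T))$ applies to the unstable manifold.
\end{proof}

\subsection{Robust failure of the turnpike in underactuated systems}\label{sec:rigid}
The \emph{plane} of a harmonic at $a$ is $P=\{\re(s\xi)\,|\,s\in\C\}$. We call the harmonic \emph{transversal} if $\omega>0$ and $\re(s\xi)\notin T_a\E$ for all $s\neq0$. We call it \emph{free} if, in addition, $(a+P)\cap\E=\{a\}$.

\begin{lemma}\label{lem:dense}
Let $n\geqslant m+2$ and $a\in\E$. The transversal harmonics are dense among all harmonics at $a$. The free ones are dense if $\E$ is a subspace or $\rank[B_a\ \ A_aB_a]\geqslant m+3$.
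\end{lemma}
\begin{proof}
Fix $\omega>0$. By \eqref{eq:brun}, a harmonic is transversal if and only if the $n-m$ complex numbers $\zeta_j(i\omega)^k$, $1\leqslant k\leqslant k_j-1$, span $\C$ over $\R$. If some $k_j\geqslant3$, this holds whenever $\zeta_j\neq0$. Otherwise $k_j=k_l=2$ for some $j\neq l$, and it holds whenever $\zeta_j,\zeta_l$ are linearly independent over $\R$. Both conditions are open and dense in $\zeta$. If $\E$ is a subspace, transversal harmonics are free.

Now let $r=\rank[B_a\ \ A_aB_a]-m$, which is the number of indices $k_j\geqslant2$, and suppose $r\geqslant3$. The vector $\re\xi$ determines $\zeta_j$ if $k_j\geqslant2$, and $\re\zeta_j$ if $k_j=1$. Hence $\zeta=\Lambda(\re\xi,y)$ for a fixed real-linear map $\Lambda:\R^n\times\R^{m-r}\to\C^m$, where $y$ collects the missing imaginary parts. If $x=a+\re(s\xi)\in\E$ with $s\neq0$, we apply this to $s\xi$ and find
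\[
\zeta=s^{-1}\Lambda(x-a,y)\quad\text{for some }(s,x,y)\in(\C\setminus\{0\})\times\E\times\R^{m-r}.
\]
Such $\zeta$ lie in a smooth image of a manifold of dimension $2m+2-r<2m$, and so form a null set in $\C^m$. Every transversal harmonic outside this set is free.
\end{proof}

The next proposition is the key step. It turns a second-order condition at one steady state into a cost for which the \emph{global} steady optimum is beaten.

\begin{proposition}\label{prop:key}
Let $p$ be a costate and $w$ a transversal harmonic at $a\in\E$, and let $\varepsilon>0$ satisfy
\begin{equation}\label{eq:neg}
\varepsilon|\xi|^2+\Pi(p,w)<0.
\end{equation}
For $\gamma\geqslant0$ put
\[
\chi(x)=e(x)-e(a)-p^\top A(x-a)+\tfrac\varepsilon2|x-a|^2+\gamma|x-a|^4,
\]
and suppose that
\begin{equation}\label{eq:far}
\chi>0\quad\text{on }(a+P)\cap\E\setminus\{a\}.
\end{equation}
Then, for all large $k$, the cost
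\begin{equation}\label{eq:bad}
\ell(x)=\tfrac\varepsilon2|x-a|^2+\tfrac k2\dist(x-a,P)^2-p^\top A(x-a)+\gamma|x-a|^4
\end{equation}
has $(a,u_a)$ as the unique solution of (SOP) and is improvable. Condition \eqref{eq:far} holds for large $\gamma$, and it holds for $\gamma=0$ if the harmonic is free.
\end{proposition}
\begin{proof}
A tangent vector $(\xi',v')$ of $Z$ at $(a,u_a)$ satisfies $A\xi'+Bv'=0$, so $u_a^\top v'=-p^\top Bv'=p^\top A\xi'$. Thus $a$ is a critical point on $\E$ of
\[
\psi(x):=e(x)-e(a)-p^\top A(x-a).
\]
Since $e\geqslant0$, the function $\psi$ is also bounded below by an affine function. It follows that $\chi(x)\to\infty$ as $|x|\to\infty$, and that $\psi(x)\geqslant-c|x-a|^2$ on all of $\E$ for some $c>0$. By transversality there are $\rho,\sigma>0$ with
\begin{equation}\label{eq:angle}
\dist(x-a,P)\geqslant\sigma|x-a|\quad\text{for }x\in\E,\ |x-a|\leqslant\rho .
\end{equation}
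The points in \eqref{eq:far} therefore satisfy $|x-a|>\rho$, and \eqref{eq:far} holds if $\gamma\geqslant c/\rho^2$. For a free harmonic there are no such points.

Assume \eqref{eq:far}. We have $\ell(a)=0$ and
\[
\ell(x)+e(x)-e(a)=\chi(x)+\tfrac k2\dist(x-a,P)^2 .
\]
By \eqref{eq:angle}, this is positive for $0<|x-a|\leqslant\rho$ once $k\sigma^2\geqslant2c$. The set $\{x\in\E\,|\,|x-a|\geqslant\rho,\ \chi(x)\leqslant0\}$ is compact and does not meet $a+P$, so the expression is positive there for large $k$. It is positive at all remaining points $x\neq a$. Hence $(a,u_a)$ is the unique solution of (SOP).

Finally, $\nabla\ell(a)=-A^\top p$. Since $\re\xi$ and $\im\xi$ lie in $P$, we have $D^2\ell(a)[\xi]=\varepsilon|\xi|^2$ for all $k$ and $\gamma$. Lemma~\ref{lem:pi} and \eqref{eq:neg} give a periodic pair with $\av L<\bar L$.
\end{proof}

The cost \eqref{eq:bad} belongs to $\mathcal L_4$, and to $\mathcal L_2$ if $\gamma=0$. Its parameters are
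\begin{equation}\label{eq:param}
C=\sqrt\varepsilon\,I\ \text{ on }P,\qquad C=\sqrt{\varepsilon+k}\,I\ \text{ on }P^\perp,\qquad z=Ca+C^{-1}A^\top p .
\end{equation}
We are ready for the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $\E$ is connected and $n\geqslant m+2$. Then exactly one of the following holds.
\begin{enumerate}[(A)]
\item The system has the averaging property, and every strongly convex cost has the exponential turnpike property.
\item A nonempty open subset of $\mathcal L_4$ consists of improvable costs. For these, the turnpike fails for all boundary data in the sense of Proposition~\ref{prop:nec}(i).
\end{enumerate}
The same alternative holds with the quadratic family $\mathcal L_2$ in place of $\mathcal L_4$ if $\E$ is a subspace, or if
\begin{equation}\label{eq:rank}
\rank[B_a\ \ A_aB_a]\geqslant m+3\quad\text{for all $a$ in a dense subset of }\E .
\end{equation}
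\end{theorem}
\begin{proof}
By Proposition~\ref{prop:nec}, (A) and (B) exclude each other, and one improvable cost suffices for (B). Suppose that the family under consideration contains no improvable cost. Let $a\in\E$; if \eqref{eq:rank} is being used, take $a$ in the dense subset.

By Proposition~\ref{prop:key}, $\Pi(p,w)\geqslant0$ for every costate $p$ at $a$ and every transversal harmonic (for $\mathcal L_4$), respectively every free harmonic (for $\mathcal L_2$). By Lemma~\ref{lem:dense} and continuity, this inequality holds for all harmonics, including those of frequency zero.

Let $(x(s),u(s))$ be a smooth curve in $Z$ with $x(0)=a$, and let primes denote derivatives at $s=0$. Differentiating $F(x(s),u(s))=0$ twice, we see that $w=(x',u')$ is a real harmonic of frequency zero and that $D^2F[w]=-Ax''-Bu''$. Therefore
\begin{equation}\label{eq:flat}
0\leqslant\Pi(p,w)=|u'|^2+u_a^\top u''-p^\top Ax''=\frac{d^2}{ds^2}\Big|_{s=0}e(x(s))-p^\top Ax''.
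\end{equation}
Any element of $\ker B^\top$ may be added to $p$. This forces $Ax''\in\ran B$, that is, $x''\in T_a\E$. So the second fundamental form of $\E$ vanishes at $a$, and by continuity at every point. As $\E$ is connected, its tangent space is constant. Thus $\E$ is an open and closed subset of an $m$-dimensional subspace, and equals it.

Applied to straight lines in $\E$, \eqref{eq:flat} shows that the Hessian of $e|_\E$ is positive semidefinite on a dense set, hence everywhere. So $e$ is convex. Lemma~\ref{lem:dual} gives the averaging property, and Theorem~\ref{thm:all} gives (A).
\end{proof}

\begin{corollary}\label{cor:dense}
Suppose that $\E$ is connected and $n\geqslant m+2$.
\begin{enumerate}[(i)]
\item If the turnpike property holds on a dense subset of $\mathcal L_4$, it holds exponentially for every strongly convex cost. A dense subset of $\mathcal L_2$ suffices if $\E$ is a subspace or \eqref{eq:rank} holds.
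\item If (SOP) has two solutions for a single strongly convex cost, then (B) holds.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:nec}(iii), the hypothesis of (i) excludes (B), and that of (ii) excludes (A).
\end{proof}

With one more state, failure for quadratic costs is typical for any number of inputs. It is decided by the second-order terms at a single equilibrium.

\begin{theorem}\label{thm:generic}
Let $n\geqslant m+3$ and let $(A,B)$ be controllable with $\rank B=m$. There is a hyperplane in the space of coefficients $(D^2f(0),Dg(0))$ with the following property. If a system \eqref{eq:sys} has $Df(0)=A$, $g(0)=B$ and coefficients outside this hyperplane, then it has an open set of improvable costs $\frac12|Cx-z|^2$, and this set contains costs with $|z|$ arbitrarily small. Assumptions~\ref{as:lin}--\ref{as:growth} are not needed here.
\end{theorem}
\begin{proof}
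Lemma~\ref{lem:pi}, the first claim of Lemma~\ref{lem:dense} and Proposition~\ref{prop:key} use controllability only at the point $a$. We take $a=0$, so that $u_a=0$. Fix a transversal harmonic $w$ of $(A,B)$. Since $\dim(P+\ran B)\leqslant m+2<n$, there is $q\neq0$ orthogonal to $P+\ran B$.

The number $q^\top D^2F(0,0)[w]$ is a linear function of $(D^2f(0),Dg(0))$. This function is nonzero, as one sees by taking $D^2f(0)(y,y)=|y|^2q$ and $Dg(0)=0$. Its kernel is our hyperplane. Outside it, a suitable real multiple $p$ of $q$ is a costate satisfying \eqref{eq:neg} with $\varepsilon=1$.

Moreover $p^\top A\xi=i\omega\,p^\top\xi-p^\top Bv=0$, so $A^\top p\in P^\perp$. Hence $\chi=e+\frac12|\cdot|^2$ on $P$ for $\gamma=0$, and \eqref{eq:far} holds. Proposition~\ref{prop:key} applies for all large $k$, and by \eqref{eq:param} the target $z=(1+k)^{-1/2}A^\top p$ tends to $0$. Openness is Proposition~\ref{prop:nec}(ii).
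\end{proof}

\begin{remark}
This does not contradict the local theorems \cite{TZ15,SZ}, in which $C$ is fixed before $z$ is made small. It shows that, for typical systems, their smallness threshold cannot be uniform in $C$.
\end{remark}

\subsection{The OCP with a target for the control}\label{sec:normal}
Tracking costs often contain a desired control $u_d$ as well \cite{TZ15,TZ25}:
\[
L(x,u)=\ell(x)+\tfrac12|u-u_d|^2 .
\]
This is the previous problem for the drift $f+gu_d$. The change preserves $\E$, $A_a$, $B_a$ and Assumptions~\ref{as:lin}--\ref{as:growth}. Section~\ref{sec:periodic} and Theorems~\ref{thm:all} and \ref{thm:main} use $f(0)=0$ only through $0\in\E$, so they apply for each $u_d$. The classification now becomes explicit. In this subsection $A=Df(0)$ and $B=g(0)$.

\begin{theorem}\label{thm:normal}
The following are equivalent.
\begin{enumerate}[(i)]
\item For one invertible $C$, the cost $\frac12|Cx-z|^2+\frac12|u-u_d|^2$ has the turnpike property for all $z$ and $u_d$.
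\item There is a smooth map $\Phi:\R^n\to\R^n$ with $D\Phi(x)f(x)=Ax$ and $D\Phi(x)g(x)=B$. In other words, along every pair,
\begin{equation}\label{eq:normal}
\tfrac{d}{dt}\Phi(x)=Ax+Bu .
\end{equation}
\item The exponential turnpike property holds for all strongly convex $\ell$ and all $u_d$.
\end{enumerate}
If (ii) fails, $\E$ is connected and $n\geqslant m+2$, then a nonempty open set of $(\ell,u_d)\in\mathcal L_4\times\R^m$ is improvable. One may replace $\mathcal L_4$ by $\mathcal L_2$ under the conditions of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $h(x,u)=\frac12|Cx|^2+\frac12|u|^2$ on $Z$ and $h=+\infty$ elsewhere. Varying $(z,u_d)$ subtracts an arbitrary linear function from $h$. By Proposition~\ref{prop:nec}(iii) and Lemma~\ref{lem:convex}, $h$ is convex. So $Z$ is convex. As in Theorem~\ref{thm:all} it is a subspace, equal to its tangent space $\ker[A\ \ B]$.

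Since none of these costs is improvable, conjugation as in Lemma~\ref{lem:dual} gives, for every periodic pair,
\begin{equation}\label{eq:meanZ}
h(\av x,\av u)\leqslant\tfrac12\av{|Cx|^2+|u|^2}<\infty .
\end{equation}
Thus $\av{Ax+Bu}=0$, and Lemma~\ref{lem:potential} provides $\Phi$.

(ii)$\Rightarrow$(iii). By (ii), the closed $m$-manifold $Z$ is contained in the $m$-dimensional space $\ker[A\ \ B]$, so the two coincide. Averaging \eqref{eq:normal} over a periodic pair gives $(\av x,\av u)\in Z$. Hence $|u_{\av x}-u_d|^2=|\av u-u_d|^2\leqslant\av{|u-u_d|^2}$. This is the averaging property for the drift $f+gu_d$, and Theorem~\ref{thm:all} gives (iii). Clearly (iii) implies (i).

For the last claims, suppose that no $(\ell,u_d)$ in the family is improvable. Then Theorem~\ref{thm:main} gives (A) for each $u_d$, which is (iii). Openness follows as in Proposition~\ref{prop:nec}(ii).
\end{proof}

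If the cost may couple state and control, underactuation is no longer needed.

\begin{corollary}\label{cor:joint}
Let $\E$ be connected and $n\geqslant2$. If the system is not of the form \eqref{eq:normal}, then some strongly convex polynomial $L(x,u)$ of degree at most four is improvable. If $m\geqslant3$, it can be taken quadratic.
\end{corollary}
\begin{proof}
Suppose that there is no such $L$. The extended system $\dot x=F(x,u)$, $\dot u=u_1$ has $n+m\geqslant m+2$ states. Its set of steady states is $Z$, and its steady controls vanish. It satisfies Assumption~\ref{as:lin} by the Hautus test, and the rank in \eqref{eq:rank} equals $2m$. If $L+\frac12|u_1|^2$ were improvable for the extended system, then $L$ would be improvable for \eqref{eq:sys}. The flatness argument in the proof of Theorem~\ref{thm:main} uses only Assumption~\ref{as:lin}, so it shows that $Z$ is a subspace. Then the function $h$ above, with $C=I$, is convex, \eqref{eq:meanZ} holds, and \eqref{eq:normal} follows as before.
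\end{proof}

\section{Examples}\label{sec:ex}
All systems below are globally feedback equivalent to chains of integrators, so Assumptions~\ref{as:lin} and \ref{as:glob} hold. Assumption~\ref{as:growth} is checked directly.

\subsection{Turnpike for all targets}
Consider the Li\'enard system
\[
\ddot q+D\Gamma(q)\dot q+Sq=u,\qquad q\in\R^m,\quad x=(q,\dot q),
\]
where $S$ is a constant matrix and $\Gamma:\R^m\to\R^m$ is smooth with $D\Gamma+D\Gamma^\top\geqslant-c(1+|q|^2)I$. It has the form \eqref{eq:normal} with $\Phi=(q,\ \dot q+\Gamma(q)-D\Gamma(0)q)$. The exponential turnpike therefore holds for all strongly convex costs, all targets and all boundary data. The case $\Gamma(q)=\nu(q^3/3-q)$ is the van der Pol oscillator, with no restriction on $\nu$.

\subsection{Failure of the turnpike}
A fully actuated robot arm with $m\geqslant2$ revolute joints is described by
\[
M(q)\ddot q+N(q,\dot q)+\nabla W(q)=u,\qquad q\in\R^m .
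\]
Here $M>0$, $N$ is a quadratic form in $\dot q$, all coefficients are periodic in $q$, and the potential $W$ is nonconstant with $\nabla W(0)=0$. The set $\E=\{\dot q=0\}$ is a subspace, and $n=2m\geqslant m+2$. The effort $e=\frac12|\nabla W|^2$ is bounded and nonconstant on $\E$, hence not convex. By Theorems~\ref{thm:all} and \ref{thm:main}, the turnpike fails for an open set of $(C,z)$ and for all boundary data.

The construction in Theorem~\ref{thm:generic} can be checked by hand on the system
\[
\dot x_1=x_2,\quad\dot x_2=x_3,\quad\dot x_3=x_4+x_1^2,\quad\dot x_4=u .
\]
With $\omega=1$, $\xi=(1,i,-1,-i)$, $p=(-3,0,-3,0)$ and $k=12$, it gives
\[
\ell(x)=\tfrac12|x|^2+3(x_1+x_3)^2+3(x_2+x_4)^2+3(x_2+x_4).
\]
At the steady states $(s,0,0,-s^2)$ we have $u=0$ and $\ell=\frac12s^2+\frac72s^4$. So the origin is the unique steady optimum, it is nondegenerate, and $\bar L=0$. But the periodic pair with $x_1=\delta\cos t$ has
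\[
\av L=-\tfrac14\delta^2+\tfrac{25}{16}\delta^4<0\quad\text{for }0<\delta<\tfrac25 .
\]

\begin{remark}
In this example, $G[w]$ evaluated on the harmonics with $\xi_1=1$ equals $1$ at $\omega=0$ and $-1$ at $\omega=1$. At a zero in between, \eqref{eq:eig} is solvable, so the equilibrium of the Hamiltonian system is not hyperbolic. Controllability and observability alone therefore do not give hyperbolicity when $\bar p\neq0$. The term $\bar p^\top D^2F$ has to be added to the linearization displayed in \cite[Section~3.1]{SZ}.
\end{remark}

\subsection{The dimension and rank conditions}
If $\ell$ is not improvable and $\bar x$ minimizes $\ell+e$, then $\ell+\frac\alpha2|x-\bar x|^2$ satisfies \eqref{eq:loop} for every $\alpha>0$. So if $\mathcal L_2$ or $\mathcal L_4$ contains no improvable cost, the exponential turnpike holds on a dense subset of it. We give two systems for which this happens without the averaging property.

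\emph{The condition $n\geqslant m+2$ cannot be dropped.} Let $\ddot q=\tanh q+u$, so that $n=2$ and $m=1$. For a periodic pair, integration by parts gives
\[
\av{u^2}=\av{\ddot q^2+2\dot q^2\cosh^{-2}q+\tanh^2q}\geqslant\av{\tanh^2q}.
\]
By convexity, $\ell(q,\dot q)\geqslant\ell(q,0)+\partial_2\ell(q,0)\dot q$, and the last term has zero mean. Hence no strongly convex cost is improvable. Yet $e=\frac12\tanh^2q$ is not convex.

\emph{Quadratic costs do not always suffice.} Let
\[
\dot x_1=x_2,\quad\dot x_2=x_3-x_1^2,\quad\dot x_3=u .
\]
Here $n=m+2$, the rank in \eqref{eq:rank} is $m+1$, and $\E=\{(s,0,s^2)\}$ is a parabola on which $e=0$. By Theorem~\ref{thm:main} some cost in $\mathcal L_4$ is improvable. We show that no $\ell\in\mathcal L_2$ is.

A periodic pair satisfies $\av{x_2}=\av{x_1x_2}=\av{x_2x_3}=0$ and $\av{x_3}=\av{x_1^2}$. Let $b_0+b_1x_1$ be the $L^2$ projection of $x_3$ onto the span of $1$ and $x_1$. Put
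\[
\varphi(s)=\ell(s,0,b_0+b_1s),\qquad R(s)=s^2-b_1s-b_0 .
\]
The functions $x_2$ and $x_3-b_0-b_1x_1$ are orthogonal to $1$ and $x_1$, so $\av{\ell(x)}\geqslant\av{\varphi(x_1)}$. Also $R(\av{x_1})\leqslant\av{R(x_1)}=0$, so $R$ has real roots $s_-\leqslant\av{x_1}\leqslant s_+$. Write $\varphi=cR+\lambda$ with $\lambda$ affine. Then
\[
\av L\geqslant\lambda(\av{x_1})\geqslant\min_\pm\lambda(s_\pm)=\min_\pm\ell(s_\pm,0,s_\pm^2)\geqslant\bar L .
\]

\section{Discussions}\label{sec:disc}
\subsection{Weaker hypotheses}
We do not know whether $m+3$ can be lowered to $m+2$ in \eqref{eq:rank}; the last example shows that $m+1$ is not enough. If $\E$ is disconnected, Theorem~\ref{thm:all} shows that the turnpike fails for some quadratic cost. The proof of Theorem~\ref{thm:main} makes the failure robust unless every component of $\E$ is an affine subspace on which $e$ is convex. That remaining case is open. Systems that are only stabilizable, such as the examples in \cite[Section~4]{SZ}, and singular weights $C$ are not covered.

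\subsection{Individual costs}
Our theorems classify systems. A system in case (B) may still have the turnpike for many costs, and for a given cost one has to verify an inequality such as \eqref{eq:loop}. For an improvable cost we prove that optimal pairs stay away from the steady pairs for a fixed fraction of the time, but we do not identify the motion that replaces the steady turnpike.

\section{Conclusions}
For controllable control-affine systems, the smallness of the target can be removed for all weights exactly when the system has the averaging property. With a target for the control, it can be removed exactly when the nonlinearity can be placed under a time derivative, as in \eqref{eq:normal}. For systems with a connected set of steady states and $n\geqslant m+2$, asking for the turnpike only for generic convex costs does not enlarge these classes. Large-target turnpike theorems for the other systems of this kind must therefore restrict the cost or allow turnpikes that are not steady.

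\appendix
\section{Results related with controllability and convexity}\label{app:aux}

\begin{lemma}\label{lem:steer}
Let $(\bar x,\bar u)\in Z$ and let $D\subset\R^n$ be compact. There are $\tau,c>0$ such that each $y\in D$ can be steered to $\bar x$, and $\bar x$ can be steered to $y$, in time $\tau$ by pairs with $\sup(|x-\bar x|+|u-\bar u|)\leqslant c|y-\bar x|$.
\end{lemma}
\begin{proof}
By Assumption~\ref{as:lin}, there is an $n$-dimensional space $V$ of smooth controls on $[0,1]$ such that the endpoint map from $\bar x$, restricted to $\bar u+V$, has an invertible derivative at $\bar u$. The same holds in reversed time. The inverse function theorem gives the claim for $y$ in a neighborhood $U$ of $\bar x$, with controls depending smoothly on $y$.

For $y\notin U$, a bounded control steering $y$ to $\bar x$ steers a neighborhood of $y$ into $U$, and likewise in reversed time. Cover $D\setminus U$ by finitely many such neighborhoods, and equalize the times by resting at $\bar x$.
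\end{proof}

\begin{lemma}\label{lem:bound}
Let $\ell$ be strongly convex. For a pair on $[s,t]$, upper bounds on $t-s$, $|x(s)|$ and $\int_s^tL$ imply a bound on $\sup_{[s,t]}|x|$. Each of the two optimal control problems has a solution whenever it has an admissible pair.
\end{lemma}
\begin{proof}
Assumption~\ref{as:growth} gives $\frac d{dt}\log(1+|x|^2)\leqslant c(1+|x|^2+|u|^2)$. By strong convexity the right side is at most $c'(1+L-\min\ell)$, which proves the bound. A minimizing sequence is then bounded in $H^1\times L^2$. Along a subsequence the states converge uniformly and the controls weakly. Since $F$ is affine and $L$ is convex in $u$, the limit is an optimal pair.
\end{proof}

The next lemma is the usual construction of a storage function for a lossless system \cite{Wil}.

\begin{lemma}\label{lem:potential}
If a linear map $\phi(x,u)$ has zero mean along every periodic pair, then $\phi(x,u)=D\Phi(x)F(x,u)$ for some smooth $\Phi$.
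\end{lemma}
\begin{proof}
Let $\Phi(y)$ be the integral of $\phi$ along a pair from $0$ to $y$. Closing two such pairs by the same return path shows that $\Phi$ is well defined. Consequently $\int_s^t\phi=\Phi(x(t))-\Phi(x(s))$ along every pair. The local controls in the proof of Lemma~\ref{lem:steer} show that $\Phi$ is smooth near $0$.

For any $y$, fix a bounded control steering $y$ to $0$ in some time $\tau$, and apply it from initial states $y'$ near $y$. Then $\Phi(y')=\Phi(x(\tau))-\int_0^\tau\phi$ is smooth in $y'$. Differentiating along constant controls gives the identity.
\end{proof}

The last lemma is a known functional form of the Bunt--Motzkin theorem on Chebyshev sets. See \cite{Roc} for the convex analysis used in its proof.

\begin{lemma}\label{lem:convex}
Let $h:\R^N\to(-\infty,+\infty]$ be lower semicontinuous and not identically $+\infty$, with $h(y)/|y|\to\infty$ as $|y|\to\infty$. If $h(y)-b^\top y$ has a unique minimizer $y_b$ for every $b$, then $h$ is convex.
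\end{lemma}
\begin{proof}
By compactness and uniqueness, $y_b$ is continuous in $b$. It is a subgradient of the finite convex function $h^*$ at $b$, so $h^*$ is differentiable with $\nabla h^*(b)=y_b$. If $y$ is in the relative interior of the domain of $h^{**}$, choose $b\in\partial h^{**}(y)$. Then $y=y_b$, and $h(y)=b^\top y-h^*(b)=h^{**}(y)$.

Any other point of that domain can be approached along a segment in the relative interior, and $h^{**}$ is continuous along this segment. Lower semicontinuity then gives $h\leqslant h^{**}$ everywhere. Hence $h=h^{**}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:suff}}\label{app:exp}
Constants may depend on $x_0$ and $x_f$, but not on the large horizon $T$ or on the optimal pair. Write $y=x-\bar x$, $v=u-\bar u$, $A=A_{\bar x}$ and $B=B_{\bar x}$. The multiplier of (SOP) satisfies $\nabla\ell(\bar x)+A^\top\bar p=0$ and $\bar u+B^\top\bar p=0$. Hence, for bounded $x$,
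\begin{equation}\label{eq:rot}
\tilde L:=L-\bar L+\bar p^\top F=\tfrac12|v|^2+O(|y||v|+|y|^2).
\end{equation}
Along any pair, $\int_s^t\tilde L=\int_s^t(L-\bar L)+\bar p^\top(x(t)-x(s))$.

Let $D$ be compact, with $\tau$ as in Lemma~\ref{lem:steer}, and suppose $x(s),x(t)\in D$. Closing the arc through $\bar x$ and using \eqref{eq:loop}, we get
\begin{equation}\label{eq:low}
\int_s^t\tilde L\geqslant\frac\alpha2\int_s^t|y|^2-c\big(|y(s)|^2+|y(t)|^2\big).
\end{equation}
If the pair is optimal and $t-s\geqslant2\tau$, we compare it with the arc that goes to $\bar x$, rests there and goes on to $x(t)$. This gives
\begin{equation}\label{eq:up}
\int_s^t\tilde L\leqslant c\big(|y(s)|^2+|y(t)|^2\big).
\end{equation}

\emph{Step 1: optimal states are bounded.} For $(\mathrm{OCP}_1)_T$, take $D=\{x_0\}\cup\{\ell\leqslant\bar L+1\}$ and let $t_1$ be the last time with $x(t_1)\in D$. Comparison with a pair that rests at $\bar x$ from time $\tau$ on gives $\int_0^T(L-\bar L)\leqslant c$. By \eqref{eq:low}, $\int_0^{t_1}(L-\bar L)\geqslant-c$. So
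\[
T-t_1\leqslant\int_{t_1}^T(L-\bar L)\leqslant2c,
\]
and $x(T)$ is bounded by Lemma~\ref{lem:bound}.

For both problems we may thus fix $D$ containing $x(0)$, $x(T)$ and the closed unit ball about $\bar x$. Then \eqref{eq:low} and \eqref{eq:up} give $\int_0^T|y|^2\leqslant M$. Every subinterval of length $M+1$ therefore contains a time with $x\in D$. Hence each time lies in an interval of length between $2\tau$ and $2\tau+2M+2$ at whose ends $x\in D$. On this interval, \eqref{eq:up} and Lemma~\ref{lem:bound} bound $x$.

\emph{Step 2: decay of the state.} Enlarge $D$, and $\tau$ accordingly, so that $D$ contains all optimal states. Put $I(s)=\int_s^{T-s}(|y|^2+|v|^2)$. By \eqref{eq:rot}--\eqref{eq:up}, $I(0)\leqslant c$ and
\[
I(s)\leqslant c\big(|y(s)|^2+|y(T-s)|^2\big)\leqslant-cI'(s)\quad\text{for a.e. }s\in[0,T/2-\tau].
\]
As $I$ is nonincreasing, $I(s)\leqslant c\,\mathrm e^{-2\mu s}$ on $[0,T/2]$ for some $\mu>0$. Given $t$, let $d=\min(t,T-t)$ and let $\Delta\subset[0,T]$ be a unit interval containing $t$. Then
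\[
\delta:=\|(y,v)\|_{L^2(\Delta)}\leqslant c\,\mathrm e^{-\mu d}.
\]
Since $|\dot y|\leqslant c(|y|+|v|)$, we obtain $|y(t)|\leqslant c\delta$.

\emph{Step 3: decay of the costate and the control.} The multiplier rule gives $(\lambda_0,p)\neq0$, with $\lambda_0\in\{0,1\}$, such that
\[
\dot p=-D_xF(x,u)^\top p-\lambda_0\nabla\ell(x),\qquad\lambda_0u+g(x)^\top p=0 .
\]
The difference $q=p-\lambda_0\bar p$ therefore satisfies
\begin{equation}\label{eq:adj}
|\dot q+A^\top q|+|B^\top q|\leqslant c(|y|+|v|)(|q|+\lambda_0).
\end{equation}
Since $(A,B)$ is controllable, variation of constants and observability give
\[
\sup_\Delta|q|\leqslant c\int_\Delta\big(|\dot q+A^\top q|+|B^\top q|\big)\leqslant c\delta\big(\sup_\Delta|q|+\lambda_0\big).
\]
So there is $d_0$ such that $|q(t)|\leqslant c\lambda_0\mathrm e^{-\mu d}$ whenever $d\geqslant d_0$.

Let $T\geqslant2d_0$. If $\lambda_0=0$, then $p$ vanishes at $T/2$ and hence everywhere, which is impossible. Thus $\lambda_0=1$. On the two end intervals of length $d_0$, $q$ is bounded by \eqref{eq:adj} and Gronwall's inequality. Therefore $|q(t)|\leqslant c\,\mathrm e^{-\mu d}$ on all of $[0,T]$. Finally, $u=-g(x)^\top p$ gives $|v|\leqslant c(|y|+|q|)$, and \eqref{eq:tp} follows. \qed

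\end{document}
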